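\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[round,authoryear]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newenvironment{proof}[1][Proof]{\noindent {\sl #1\/}:\enspace}
{\hfill $\blacksquare$ \vspace{12pt}}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\Large\textbf{Selling to a manager and a budget-constrained agent:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{MP24} study the sale of one object to a firm whose agent may spend up to a budget, while
larger purchases are decided by a manager with a lower value. They show that, under a strict
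concavity condition on the distribution of the agent's value, revenue is maximized by posting
either one or two prices. We give a short and self-contained proof. The payments in any mechanism
are bounded by those under a schedule of nondecreasing marginal prices. We cut this schedule where
the budget runs out and apply Jensen's inequality to its first part. The argument needs only weak
concavity and no smoothness.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A firm sends an agent to buy an object. She can spend up to a known budget $b$ on her own authority.
To spend more, she must hand the decision to her manager, who values the object no more than she
does. She knows both values, and hands the decision over only when she gains by doing so. The seller
knows neither value.

Which mechanism earns the seller the most? \citet{MP24}, henceforth MP, show that it is enough to
look at two families. A {\sc post-1} mechanism offers the object at a price within the budget.
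A {\sc post-2} mechanism offers the agent a fraction of the object for exactly $b$, and offers the
manager the remainder at a weakly higher unit price. Their hypothesis is that the revenue from posting
a price to the agent alone, ignoring the budget, is strictly concave in that price. Their proof
sorts mechanisms into two classes, divides the type space into three regions, and solves auxiliary
design problems on two of the regions.

We prove the theorem by dividing the object instead of the type space. Think of the object as a
continuum of units, lined up from the cheapest to the dearest. The units that fit in the budget can
be sold at best to the agent, and the others at best to the manager. By concavity, the units in the
first group may as well carry their average price. The units in the second group face no spending
limit, so they may as well carry the best single price that is not below this average. The result is
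a {\sc post-2} mechanism, or a {\sc post-1} mechanism if the second group is empty.

\subsection{An illustration}
\label{sec:illust}

Let the agent's value $v_1$ and the manager's value $v_2$ be uniform on $\{0 \le v_2 \le v_1 \le 1\}$,
and let $b=\frac14$. Without a budget, a price $x$ earns $R_1(x)=x-x^3$ if posted to the agent and
$R_2(x)=x(1-x)^2$ if posted to the manager. Write an outcome as (probability, payment) and take the
menu $\{(0,0),(0.5,0.1),(1,0.4)\}$. It sells the first half of the object at unit price $0.2$ and the
second half at unit price $0.6$. Only the manager can buy the second half, so revenue is
\[
\tfrac12 R_1(0.2)+\tfrac12 R_2(0.6)=0.144.
\]
At these unit prices, the budget covers three quarters of the object. Adding the outcome
$(\frac34,\frac14)$ lets the agent buy the third quarter herself, and revenue becomes
\[
\tfrac12 R_1(0.2)+\tfrac14 R_1(0.6)+\tfrac14 R_2(0.6)=0.216.
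\]
Now sell the first three quarters at their average unit price $\frac13$, which keeps their total cost
at $b$. Sell the last quarter at the price that maximizes $R_2$ on $[\frac13,1]$, which happens to be
$\frac13$ too. This is a {\sc post-2} mechanism, with revenue
\[
\tfrac34 R_1(\tfrac13)+\tfrac14 R_2(\tfrac13)=\tfrac{7}{27}\approx 0.259.
\]
The proof makes the same two moves, starting from an arbitrary menu.

\subsection{Layout of the paper}

Section \ref{sec:model} recalls the model. Section \ref{sec:opt} proves the theorem and then MP's
budget threshold. Section \ref{sec:lit} compares the two proofs and gives the sources of our tools,
and Section \ref{sec:disc} notes where each assumption enters. Two lemmas are proved in the
appendices. No result of MP is used.

\section{The model}
\label{sec:model}

The model is that of MP. Subscript $1$ refers to the agent and subscript $2$ to the manager.

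{\bf Preferences.} An outcome $(a,t)\in[0,1]\times\mathbb{R}$ consists of a probability $a$ of
receiving the object and a payment $t$. Its payoff to a person with value $x$ is $xa-t$. Types lie in
\[
V=\{(v_1,v_2): 0\le v_2\le v_1\le\beta\},
\]
where $\beta>0$, and the budget $b>0$ is public. For a set $X$ of outcomes, let $Ch(X;x)$ be the set of
maximizers of $xa-t$ over $X$, and let $X_b=\{(a,t)\in X:t\le b\}$. Write $A\rhd_x B$ if, at value $x$,
each outcome in $A$ is at least as good as each outcome in $B$, and at least one of these comparisons
is strict. Type $v$ chooses from $X$ according to
\[
Ch(X;v)=
\begin{cases}
Ch(X;v_2) & \text{if } Ch(X;v_2)\rhd_{v_1} Ch(X_b;v_1) \quad \text{(the manager decides),}\\
Ch(X_b;v_1) & \text{otherwise} \quad \text{(the agent decides).}
\end{cases}
\]

{\bf Mechanism.} A mechanism $(q,p)$ assigns an outcome $(q(v),p(v))$ to each $v\in V$, with $p$
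measurable. Let $X$ be its range. It is {\bf incentive compatible (IC)} if $(q(v),p(v))\in Ch(X;v)$ for
every $v$, and {\bf individually rational (IR)} if $(0,0)\in X$.

Given an IC mechanism, let $d(v)\in\{v_1,v_2\}$ be the value of the person who decides at type $v$.
The agent's choices cost at most $b$, so $d(v)=v_2$ whenever $p(v)>b$. Also, whoever decides could have
taken any weakly cheaper outcome instead. Hence,
\begin{equation}\label{eq:down}
d(v)\,q(v)-p(v)\ \ge\ d(v)\,a-t \qquad \text{for all } (a,t)\in X \text{ with } t\le p(v).
\end{equation}

{\bf Prior.} The type has a density on $V$, and $F_i$ is the marginal cdf of $v_i$. For $x\in[0,\beta]$, let
\[
R_i(x)=x\,(1-F_i(x))=x\Pr(v_i\ge x).
\]
Both functions are continuous. The revenue of a mechanism is $\Rev(q,p)=\mathbb{E}[p(v)]$, and a mechanism is
{\bf optimal} if it maximizes revenue among IC and IR mechanisms.

\section{Optimal mechanism}
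\label{sec:opt}

MP's two families are defined as follows.

\begin{defn}
For $\kappa_1\in[0,b]$, the {\sc post-1} mechanism with price $\kappa_1$ assigns $(1,\kappa_1)$ if
$v_1>\kappa_1$, and $(0,0)$ otherwise.
\end{defn}

\begin{defn}
For $b\le\kappa_1\le\kappa_2\le\beta$, put $\alpha=b/\kappa_1$. The {\sc post-2} mechanism with prices
$(\kappa_1,\kappa_2)$ assigns
\[
\begin{cases}
z_0=(0,0) & \text{if } v_1<\kappa_1,\\
z_1=(\alpha,b) & \text{if } v_1\ge\kappa_1 \text{ and } v_2\le\kappa_2,\\
z_2=\big(1,\,b+(1-\alpha)\kappa_2\big) & \text{if } v_2>\kappa_2.
\end{cases}
\]
\end{defn}

A {\sc post-1} mechanism earns $R_1(\kappa_1)$. A price above $\beta$ acts like the price $\beta$, so we
take $\kappa_1\le\beta$ throughout. A {\sc post-2} mechanism collects $b=\alpha\kappa_1$ when
$v_1\ge\kappa_1$ and a further $(1-\alpha)\kappa_2$ when $v_2>\kappa_2$, so it earns
\begin{equation}\label{eq:post2}
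\alpha R_1(\kappa_1)+(1-\alpha)R_2(\kappa_2).
\end{equation}
Appendix \ref{sec:pic} checks that the seller can use these mechanisms.

\begin{lemma}\label{lem:ic}
Every mechanism in the two families satisfies IC and IR.
\end{lemma}

Here is MP's main result (their Theorem 1), with strict concavity relaxed to concavity.

\begin{theorem}\label{theo:main}
If $R_1$ is concave, then some {\sc post-1} or {\sc post-2} mechanism is optimal.
\end{theorem}

The proof starts by attaching a marginal price $m(s)$ to each unit $s\in[0,1]$ of the object. The next
lemma says that no type pays more than the total price of the units that its decision-maker finds worth
buying. It is the usual one-dimensional payment formula, applied to the closure of the menu, and is
proved in Appendix \ref{sec:pprice}.

\begin{lemma}\label{lem:price}
For every IC and IR mechanism, there is a nondecreasing $m:[0,1]\to[0,\beta]$ such that
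\[
p(v)\le P(d(v)) \quad\text{for all } v\in V, \qquad\text{where}\quad
P(x)=\int_0^1 m(s)\,\one\{m(s)\le x\}\,ds.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Fix an IC and IR mechanism $(q,p)$, and take $m$ and $P$ from Lemma \ref{lem:price}.

\medskip
\noindent {\sc Step 1: Cut where the budget runs out.} Let $\alpha$ be the largest number in $[0,1]$
with $\int_0^\alpha m\le b$. Then $\alpha>0$, and $\int_0^\alpha m=b$ if $\alpha<1$. Write $P=P_1+P_2$,
where $P_1$ is the part of the integral over $[0,\alpha]$ and $P_2$ is the part over $[\alpha,1]$. Both are
nonnegative and nondecreasing.

If $P_2(x)>0$, then $\alpha<1$ and, because $m$ is nondecreasing, $m\le x$ on all of $[0,\alpha]$. In that
case $P_1(x)=b$. Hence $\min\{P(x),b\}\le P_1(x)$ for every $x$.

A type with $p(v)\le b$ therefore pays at most $\min\{P(v_1),b\}\le P_1(v_1)$, since $d(v)\le v_1$. A type
with $p(v)>b$ has $d(v)=v_2$ and pays at most $P_1(v_2)+P_2(v_2)$. As $v_2\le v_1$, in both cases
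\[
p(v)\le P_1(v_1)+P_2(v_2).
\]
Taking expectations and exchanging the order of integration,
\begin{equation}\label{eq:split}
\Rev(q,p)\le\int_0^\alpha R_1(m(s))\,ds+\int_\alpha^1 R_2(m(s))\,ds.
\end{equation}

\medskip
\noindent {\sc Step 2: Use one price on each side.} Let $\kappa_1=\frac1\alpha\int_0^\alpha m$, and let
$\kappa_2$ maximize $R_2$ on $[\kappa_1,\beta]$. By Jensen's inequality, the first integral in
(\ref{eq:split}) is at most $\alpha R_1(\kappa_1)$. Since $m\ge\kappa_1$ on $[\alpha,1]$, the second is at
most $(1-\alpha)R_2(\kappa_2)$. Thus,
\[
\Rev(q,p)\le\alpha R_1(\kappa_1)+(1-\alpha)R_2(\kappa_2).
\]
If $\alpha=1$, then $\kappa_1\le b$, and the right side is the revenue of a {\sc post-1} mechanism. If
$\alpha<1$, then $\alpha=b/\kappa_1$ and $b<\kappa_1\le\kappa_2\le\beta$, and the right side is the revenue
(\ref{eq:post2}) of a {\sc post-2} mechanism.

\medskip
So every IC and IR mechanism earns at most as much as some member of the two families. In each family,
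revenue is continuous on a compact set of prices (empty for {\sc post-2} if $b>\beta$). A best member of the
two families therefore exists, and by Lemma \ref{lem:ic} it is optimal.
\end{proof}

MP also determine which family wins (their Theorem 2), and this follows quickly. When $R_1$ is strictly
concave, it has a unique maximizer $\widetilde\kappa_1$, which lies in $(0,\beta)$ because
$R_1(0)=R_1(\beta)=0$.

\begin{theorem}\label{theo:threshold}
Let $R_1$ be strictly concave.
\begin{enumerate}
\item For $b\le\widetilde\kappa_1$, some {\sc post-2} mechanism is optimal.
\item For $b>\widetilde\kappa_1$, the {\sc post-1} mechanism with price $\widetilde\kappa_1$ is optimal,
and every optimal mechanism agrees with it almost surely.\footnote{MP call this mechanism strictly optimal.
Uniqueness can only hold up to null sets, since types with $v_1=\widetilde\kappa_1$ may be given either outcome.}
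\end{enumerate}
\end{theorem}

\begin{proof}
{\sc Part (1).} Here we argue as MP do. Since $R_1$ increases on $[0,b]$, no {\sc post-1} mechanism earns
more than $R_1(b)$. The {\sc post-2} mechanism with $\kappa_1=\kappa_2=b$ earns this much, so Theorem
\ref{theo:main} gives the claim.

\medskip
\noindent {\sc Part (2).} Write $k=\widetilde\kappa_1$. For any IC and IR mechanism, Lemma \ref{lem:price}
gives $p(v)\le P(v_1)$, so
\[
\Rev(q,p)\le\int_0^1R_1(m(s))\,ds\le R_1(k).
\]
The {\sc post-1} mechanism with price $k$ attains this bound. Any mechanism that attains it has $m=k$ almost
everywhere, and $p(v)=P(v_1)=k\,\one\{v_1\ge k\}$ almost surely.

It remains to find the allocation. By (\ref{eq:down}), all types that pay $k$ have $d(v)>0$ and so receive
the same probability $\bar a$. If some type receives $(a_0,0)$, then (\ref{eq:down}) also gives
$v_1(\bar a-a_0)\ge k$ for each type that pays $k$. There are such types with $v_1$ arbitrarily close to $k$,
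because strict concavity of $R_1$ prevents $F_1$ from being constant on an interval. Hence $\bar a=1$ and
$a_0=0$.
\end{proof}

\section{Relation to the literature}
\label{sec:lit}

The model, the two families and both theorems are due to \citet{MP24}, whose proof is the only earlier one
we know. They first separate mechanisms according to whether a positive measure of types pays more than $b$.
If it does, they locate the value at which spending crosses the budget and use it to form three regions of
types. In the low region, they build a restricted mechanism, make it independent of $v_2$, and integrate by
parts using the sign of $xf_1'(x)+2f_1(x)$, where $f_1=F_1'$. In the high region, they extend a restricted
mechanism to the boundary, make it independent of $v_1$, and invoke an extreme-point theorem
\citep{MV07,Borgers15}. They then join the pieces. The other class of mechanisms needs a further argument.

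Our $\alpha$ plays the part of their probability $q^\dag$, and we arrive at a dominating mechanism of the same
form. What is new is the single bound (\ref{eq:split}), valid for every mechanism. It removes the need for the
two classes, the three regions, the auxiliary mechanisms and the extreme-point theorem.

\medskip
\noindent {\sc Nonlinear pricing.} The tools are classical. The payment formula rederived in Appendix
\ref{sec:pprice} is that of \citet{Myerson81}. Treating each unit as a separate market with its own marginal price
is the demand-profile method \citep{GLS84,Wilson93}. Equivalently, a one-buyer mechanism is a lottery over
posted prices \citep{MV07,Borgers15}, and $m$ is the quantile function of that lottery.

\medskip
\noindent {\sc Selling to buyers with budgets.} \citet{CG00} study nonlinear pricing for a buyer with a hard
budget under concavity of revenue in price, a condition known as decreasing marginal revenue. \citet{DW17}
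treat general distributions. Replacing several prices by their mean is a familiar use of that condition, and we
do not claim it. The closest relative of Lemma \ref{lem:price} that we know is in \citet{CGSS26}. For a
budget-constrained buyer with linear values, they show that passing to the convex envelope of a monotone, lower
semicontinuous tariff does not reduce his payment. They also show that under a continuous convex tariff he
pays the smaller of his budget and his unconstrained expenditure. In these papers, no second person can
authorize spending above the budget.

\section{Discussions}
\label{sec:disc}

Concavity of $R_1$ enters the proof of Theorem \ref{theo:main} once, through Jensen's inequality. The bound
(\ref{eq:split}) holds without it. No shape restriction is placed on $R_2$, and the marginal densities, which
MP take to be positive and differentiable, never appear.

The upper bound does not depend on when the agent chooses to approach the manager. It uses only
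(\ref{eq:down}) and the fact that payments above $b$ are the manager's decision. Nor does it require each
outcome of $X$ to be chosen by some type. It therefore applies directly to any menu that contains $(0,0)$, with
no appeal to a revelation principle.

Finally, we took $b>0$, as MP implicitly do when they divide by $\kappa_1\in[b,\beta]$. If $b=0$, Lemma
\ref{lem:price} gives $p(v)\le P(v_2)$, so revenue is at most $\max R_2$. This is attained by the {\sc post-2}
mechanism with both prices equal to a (positive) maximizer of $R_2$, which simply posts that price to the manager.

\appendix

\section{Proof of Lemma \ref{lem:ic}}
\label{sec:pic}

\begin{proof}
In both families, type $(0,0)$ receives the outcome $(0,0)$, so IR holds. For IC, note that the agent decides
whenever $Ch(X;v_2)\subseteq X_b$, because nothing in $X_b$ is strictly better for her than her own choice from it.
This settles {\sc post-1} mechanisms, where $X=X_b$ and each type gets an outcome that is best for the agent.

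In a {\sc post-2} mechanism, $X\subseteq\{z_0,z_1,z_2\}$ and $X_b=\{z_0,z_1\}$, with $z_2=z_1$ if $\alpha=1$. A person
with value $x$ gains $\alpha(x-\kappa_1)$ by moving from $z_0$ to $z_1$, and $(1-\alpha)(x-\kappa_2)$ by moving from
$z_1$ to $z_2$.

\medskip
\noindent {\sc Case 1:} $\alpha=1$ or $v_2<\kappa_2$. Then $Ch(X;v_2)\subseteq X_b$, so the agent decides. She is
assigned $z_0$ if $v_1<\kappa_1$ and $z_1$ otherwise, which is best for her in $X_b$.

\medskip
\noindent {\sc Case 2:} $v_2=\kappa_2$. The assigned outcome $z_1$ lies in both $Ch(X;v_2)$ and $Ch(X_b;v_1)$, so it
does not matter who decides.

\medskip
\noindent {\sc Case 3:} $\alpha<1$ and $v_2>\kappa_2$. Both gains are positive for both people. Hence
$Ch(X;v_2)=\{z_2\}\rhd_{v_1}\{z_1\}=Ch(X_b;v_1)$, and the manager chooses the assigned outcome $z_2$.
\end{proof}

\section{Proof of Lemma \ref{lem:price}}
\label{sec:pprice}

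\begin{proof}
Let $Y$ be the closure of $X\cap([0,1]\times[0,\beta])$. It is compact and contains $(0,0)$. For each
$x\in[0,\beta]$, let $(Q(x),T(x))$ be an element of $Ch(Y;x)$ with the highest payment. We show that
$p(v)\le T(d(v))$, and then that $T\le P$ for a suitable $m$.

\medskip
\noindent {\sc Step 1.} Put $x=d(v)$ and suppose $p(v)>T(x)$. Then $p(v)>0$, and (\ref{eq:down}) applied to $(0,0)$
gives $p(v)\le\beta$. So $(q(v),p(v))\in Y$. The point $(Q(x),T(x))$ is a limit of outcomes in $X$ that cost less
than $p(v)$. Applying (\ref{eq:down}) to them and passing to the limit shows that $(q(v),p(v))\in Ch(Y;x)$. This
contradicts the choice of $T(x)$ as the highest payment in $Ch(Y;x)$.

\medskip
\noindent {\sc Step 2.} The function $u(x)=xQ(x)-T(x)=\max_{(a,t)\in Y}(xa-t)$ is convex and Lipschitz, vanishes at
$0$, and has $Q(x)$ as a subgradient at $x$. So $Q$ is nondecreasing and $u(x)=\int_0^xQ(y)\,dy$. Define
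\[
m(s)=\int_0^\beta\one\{Q(y)<s\}\,dy \qquad\text{for } s\in[0,1].
\]
This function is nondecreasing and takes values in $[0,\beta]$. If $s\le Q(x)$, only values $y<x$ contribute to the
integral, so $m(s)\le x$. Exchanging the order of integration, we get
\[
P(x)\ \ge\ \int_0^{Q(x)}m(s)\,ds\ =\ \int_0^x\big(Q(x)-Q(y)\big)\,dy\ =\ xQ(x)-u(x)\ =\ T(x).
\]
Together, the two steps give $p(v)\le P(d(v))$.
\end{proof}

\end{document}
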